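\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\e}{{\bf e}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{\,{}^t\!}

\begin{document}

\title[Twisted Koecher-Maa{\ss} series of arbitrary conductor]
{Explicit formulas for the twisted Koecher-Maa{\ss} series of the Duke-Imamoglu-Ikeda lift for characters of arbitrary conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Choie-Kohnen twist of the Koecher-Maa{\ss} series of the Duke-Imamoglu-Ikeda lift for every primitive Dirichlet character. This removes from Katsurada's formula the assumption that the conductor is odd and square free. For even conductors the formula has a different shape: the series is zero or a finite sum of Euler products. We give applications to functional equations and special values.
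\end{abstract}

\maketitle

\section{Introduction}

The Koecher-Maa{\ss} series of a Siegel modular form is a sum over classes of quadratic forms, and in general no expression for it by familiar Dirichlet series is known. For lifts such expressions exist (cf. B\"ocherer \cite{B}, Ibukiyama and Katsurada \cite{Ib-K}), and one would like to have them for twists as well. Let $F$ be a cusp form of even degree $n$ and $\chi$ a primitive character mod $N$. The twist $L^*(s,F,\chi)$ of the second kind weights the $T$-th Fourier coefficient by $\chi(\det 2T)$. The twist $L(s,F,\chi)$ of the first kind, due to Choie and Kohnen \cite{C-K}, weights it by $\chi(\tr T)$. The latter is harder to compute, since the trace is not a class invariant.

Let $I_n(h)$ be the Duke-Imamoglu-Ikeda lift (D-I-I lift) of a Hecke eigenform $h$ of half-integral weight, and let $f$ be the Shimura correspondent of $h$. Katsurada \cite[Theorem 6.1]{Ka1} computed $L(s,I_n(h),\chi)$ for $n\ge4$ when $N$ is odd and square free (see also \cite{Ka2}). The case $n=2$ had been studied by Katsurada and Mizuno \cite{K-M}. Later Katsurada and Kim \cite{K-K} treated the analogous lift to the exceptional group of type $E_{7,3}$.

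In this paper we compute $L(s,I_n(h),\chi)$ for every even $n\ge2$ and every primitive $\chi$ (cf. Theorem 6.1). There are three cases.
\begin{itemize}
\item If $N$ is odd, a formula of Katsurada's type holds, with Gauss sums as coefficients.
\item If $8\mid N$, or if $4\mid N$ and $4\mid n$, the series vanishes.
\item If $N\equiv4\bmod 8$ and $n\equiv2\bmod4$, no Rankin-Selberg series occurs. The series is the Fourier coefficient $c_h(4)$ times a sum of products of twisted $L$-functions of $f$, each multiplied by an explicit polynomial in $2^{-2s}$.
\end{itemize}

The first two cases need only finite character sums (cf. Section 4). The third is the main part of the paper, and to our knowledge it has not been treated for any $n\geq 4$. Here the character sum is not a function of $\det T$, and it does not vanish on matrices that are singular mod $2$. So the reduction to the second kind is not available, and we have to integrate this sum against the $2$-adic Siegel series. We split the Siegel series into eigenfunctions of $T\mapsto2T$, and determine the resulting integrals from a functional equation, their zeros, and one linear relation (cf. Theorem 5.1).

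As applications, we obtain a functional equation for each of the Rankin-Selberg series in the formula, and we express special values of $L(s,I_n(h),\chi)$ by the periods of $f$ (cf. Theorems 7.1 and 7.2).

\medskip
{\bf Notation.} Throughout, $n=2m$ and $k$ are positive even integers, and
\[\kappa=k-m,\qquad \Pi_m=\prod_{a=1}^{m-1}(4^a-1).\]
Put $\e(x)=\exp(2\pi\sqrt{-1}x)$. Let $\e_p$ be the character of $\Q_p$ that agrees with $\e$ on $\Z[1/p]$, and let $\nu_p$ be the $p$-adic valuation. We write $\tau(\chi)$ for the Gauss sum of $\chi$, and $\chi_{-4}$ for the primitive character mod $4$.

The sets of symmetric and of half-integral matrices of degree $n$ over a ring $A$ are $S_n(A)$ and $\cL_n(A)$. We put $T[U]=\tp UTU$ and write $\bot$ for the orthogonal sum. A \emph{class} over $\Z_p$ is a $GL_n(\Z_p)$-equivalence class. If $T$ is equivalent over $\Q_p$ to $a_1\bot\cdots\bot a_n$ with $a_i\neq0$, its Hasse invariant is $\varepsilon_p(T)=\prod_{i<j}(a_i,a_j)_p$. It satisfies
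\begin{equation}\label{scale}
\varepsilon_p(uT)=(u,(-1)^m\det T)_p\,\varepsilon_p(T).
\end{equation}

\section{Twisted Koecher-Maa{\ss} series}

Let $F(W)=\sum_Tc_F(T)\e(\tr(TW))$ be a cusp form of weight $k$ for $Sp_n(\Z)$. Let $SL_{n,N}(\Z)$ be the principal congruence subgroup of level $N$ of $SL_n(\Z)$, let $e_N(T)$ be the order of the stabilizer of $T$ in it, and put $e(T)=e_1(T)$. For a character $\chi$ mod $N$ and ${\rm Re}(s)\gg0$, define
\begin{align*}
L(s,F,\chi)&=\sum_{T\in\cL_n(\Z)_{>0}/SL_{n,N}(\Z)}\frac{\chi(\tr T)c_F(T)}{e_N(T)(\det T)^s},\\
L^*(s,F,\chi)&=\sum_{T\in\cL_n(\Z)_{>0}/SL_n(\Z)}\frac{\chi(\det 2T)c_F(T)}{e(T)(\det T)^s}.
\end{align*}
Put
\[\cH(T,\chi)=\sum_{U\in SL_n(\Z/N\Z)}\chi(\tr(T[U])).\]
Collecting the terms in each $SL_n(\Z)$-class gives (cf. \cite[Proposition 3.1]{K-M})
\begin{equation}\label{unfold}
L(s,F,\chi)=\sum_{T\in\cL_n(\Z)_{>0}/SL_n(\Z)}\frac{\cH(T,\chi)c_F(T)}{e(T)(\det T)^s}.
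\end{equation}
By the Chinese remainder theorem, $\cH(T,\chi\chi')=\cH(T,\chi)\cH(T,\chi')$ if the moduli of $\chi$ and $\chi'$ are coprime.

\section{Review on the D-I-I lift and its twist of the second kind}

For $R\in S_n(\Q_p)$ define $\ell(R)$ by $p^{\ell(R)}=[R\Z_p^n+\Z_p^n:\Z_p^n]$. The Siegel series of $T\in\cL_n(\Z_p)$ is the power series
\[b_p(T,Y)=\sum_{R\in S_n(\Q_p)/S_n(\Z_p)}\e_p(\tr(TR))Y^{\ell(R)}.\]
Suppose that $D=(-1)^m\det2T\ne0$. Let $\xi_p(T)$ be $1$, $-1$ or $0$ according as $\Q_p(\sqrt D)/\Q_p$ is trivial, unramified quadratic or ramified. Let $2{\mathfrak f}_p(T)$ be $\nu_p(D)$ minus the valuation of the discriminant of this extension. Then
\begin{equation}\label{siegel}
b_p(T,Y)=\frac{(1-Y)\prod_{i=1}^m(1-p^{2i}Y^2)}{1-\xi_p(T)p^mY}\,X^{{\mathfrak f}_p(T)}\widetilde F_p(T,X),\qquad X=p^{m+1/2}Y,
\end{equation}
where $\widetilde F_p(T,X)$ is a polynomial in $X+X^{-1}$ (cf. \cite[Section 2]{I-K2}).

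Let $h(z)=\sum c_h(D)\e(Dz)$ be a cuspidal Hecke eigenform of weight $\kappa+1/2$ in the Kohnen plus space for $\Gamma_0(4)$. Let $f$ be the corresponding normalized eigenform of weight $2\kappa$, and write $c_f(p)=p^{\kappa-1/2}(\beta_p+\beta_p^{-1})$. For $T\in\cL_n(\Z)_{>0}$ write $(-1)^m\det2T={\mathfrak d}_T{\mathfrak f}_T^2$ with ${\mathfrak d}_T$ a fundamental discriminant and ${\mathfrak f}_T>0$. By Ikeda \cite{I1}, the numbers
\[c_{I_n(h)}(T)=c_h(|{\mathfrak d}_T|)\,{\mathfrak f}_T^{\kappa-1/2}\prod_p\widetilde F_p(T,\beta_p)\]
are the Fourier coefficients of a cusp form $I_n(h)$ of weight $k$ for $Sp_n(\Z)$.

Let $H(m,D)$ be Cohen's function \cite{Co}. For $m\ge2$ it is the $D$-th coefficient of Cohen's Eisenstein series of weight $m+1/2$. For a Dirichlet character $\psi$ put $L(s,f,\psi)=\sum_{D\ge1} c_f(D)\psi(D)D^{-s}$ and
\[R(s,\psi)=L(2s-k+1,\psi^2)\sum_{D\ge1}c_h(D)H(m,D)\psi(D)D^{-s}.\]
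The following is due to \cite{B}, \cite{Ib-K} and \cite[Theorem 4.1]{Ka1}. The factor $2^{ns}$ is the one displayed in \cite[Theorems 4.2 and 6.1]{Ka1}.

\begin{proposition}\label{second}
There are nonzero rational numbers $c_n,d_n$ depending only on $n$ such that
\begin{align*}
2^{-ns}L^*(s,I_n(h),\psi)={}&c_nR(s,\psi)\prod_{j=1}^{m-1}L(2s-2j,f,\psi^2)\\
&+d_nc_h(1)\prod_{j=1}^{m}L(2s-2j+1,f,\psi^2).
\end{align*}
\end{proposition}

Note that $c_h(1)=0$ if $m$ is odd.

Normalize the Haar measure $dT$ on $S_n(\Q_p)$ so that the class of $1_n$ has volume $1$, and let $v_p(T)$ be the volume of the class of $T$. It is inversely proportional to the local density of $T$ by itself. Let ${\mathfrak m}(T)=\sum1/e(T')$, the sum being over the $SL_n(\Z)$-classes in the genus of $T$. Siegel's formula \cite[Theorem 6.8.1]{Ki3} then reads
\begin{equation}\label{mass}
{\mathfrak m}(T)={\mathfrak m}(1_n)(\det T)^{m+1/2}\prod_pv_p(T),
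\end{equation}
with the primes in increasing order. We shall also use the second formula of \cite[Proposition 4.3]{Ka1}, divided by its constant term.

\begin{proposition}\label{oddlocal}
Let $p$ be odd. Then, integrating over the $T\in\cL_n(\Z_p)$ whose determinant is a nonzero square, we have
\[\int\varepsilon_p(T)\widetilde F_p(T,X)t^{\nu_p(\det T)/2}dT=\prod_{i=1}^m\frac1{(1-p^{-2i}Xt)(1-p^{-2i}X^{-1}t)}.\]
\end{proposition}

\section{Character sums and the relation between the two twists}

Let $M$ be odd, and let $\rho=\left(\frac{*}{M}\right)$ be the Jacobi symbol. For a character $\omega$ mod $M$ and $T\in S_l(\Z/M\Z)$ put
\[G_l(T,\omega)=\sum_{Z\in S_l(\Z/M\Z)}\omega(\det Z)\e(\tr(TZ)/M).\]
For prime $M$ these sums were studied by Saito \cite{Sa}.

\begin{lemma}\label{gauss}
If $\omega^2$ is primitive, then
\[G_n(T,\omega)=\rho(-1)^mM^{m^2}\tau(\omega^2)^m(\overline\omega\rho)(\det2T).\]
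\end{lemma}

\begin{proof}
Put $g=\sum_{x\bmod M}\e(x^2/M)$, so that $g^2=\rho(-1)M$. We first show that for all $l\ge1$
\begin{equation}\label{Gl}
G_l(T,\omega)=(\overline\omega\rho^{l-1})(\det T)\,g^{l(l-1)/2}\prod_{i=0}^{l-1}\tau(\omega\rho^i).
\end{equation}
Both sides are multiplied by $\overline\omega(\det U)^2$ under $T\mapsto T[U]$. So we may take $T$ diagonal, say $T=T_1\bot a$.

Suppose that a prime $p\mid M$ divides a diagonal entry, which we may take to be $a$. Choose a unit $u\equiv1\bmod M/p$ with $\omega(u)^2\ne1$. The substitution $Z\mapsto Z[1_{l-1}\bot u]$ gives $G_l=\omega(u)^2G_l$, so $G_l=0$.

Now let $T$ be invertible, and write $Z=\left(\begin{smallmatrix}Z_1&w\\ {}^tw&z\end{smallmatrix}\right)$. If a prime $p\mid M$ divides $\det Z_1$, the shift $z\mapsto z+M/p$ shows that the sum over $z$ vanishes. Otherwise put $z=z'+Z_1^{-1}[w]$ and sum over $z'$ and $w$. This gives
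\[G_l(T,\omega)=(\overline\omega\rho^{l-1})(a)\,\tau(\omega)g^{l-1}G_{l-1}(T_1,\omega\rho),\]
and \eqref{Gl} follows by induction.

For $T=\left(\begin{smallmatrix}0&1/2\\1/2&0\end{smallmatrix}\right)$ we have $G_2=\sum_{x,z,w}\omega(xz-w^2)\e(w/M)$. Since $\omega$ is primitive, only $x=0$ contributes, so $G_2=M\omega(-1)\tau(\omega^2)$. Comparison with \eqref{Gl} gives $\tau(\omega)\tau(\omega\rho)=\overline\omega(4)g\tau(\omega^2)$. Inserting this into \eqref{Gl} for $l=n$ proves the lemma.
\end{proof}

For a primitive character $\chi$ mod $M$, let ${\mathcal D}(\chi)$ be the set of characters $\psi$ mod $M$ with $\psi^n=\chi$. For each such $\psi$, the character $\psi^2$ is primitive. Put
\[C(\chi)=\frac{\rho(-1)^mM^{3m^2-m}}{\tau(\overline\chi)}\prod_{p\mid M}\Bigl\{\bigl(1-\chi_{-4}(p)^mp^{-m}\bigr)\prod_{i=1}^{m-1}(1-p^{-2i})\Bigr\}.\]

\begin{theorem}\label{odd}
Let $\chi$ be primitive of odd conductor $M$. Then
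\[\cH(T,\chi)=C(\chi)\sum_{\psi\in{\mathcal D}(\chi)}\tau(\overline\psi^2)^m\psi(\det2T).\]
Hence $L(s,F,\chi)=C(\chi)\sum_{\psi\in{\mathcal D}(\chi)}\tau(\overline\psi^2)^mL^*(s,F,\psi)$ for every $F$.
\end{theorem}

\begin{proof}
The map $U\mapsto U\tp U$ sends $SL_n(\Z/M\Z)$ onto the symmetric matrices of determinant $1$. Its fibres are cosets of the special orthogonal group of $1_n$, whose order is
\[o_M=M^{m(2m-1)}\prod_{p\mid M}\Bigl\{(1-\chi_{-4}(p)^mp^{-m})\prod_{i=1}^{m-1}(1-p^{-2i})\Bigr\}.\]
Expanding $\chi$ in additive characters, we get
\[\cH(T,\chi)=\frac{o_M}{\tau(\overline\chi)}\sum_{a\in(\Z/M\Z)^*}\overline\chi(a)\sum_{\det Z=a^n}\e(\tr(TZ)/M).\]
Detect the condition $\det Z=a^n$ by characters mod $M$. The double sum becomes $\sum_{\psi\in{\mathcal D}(\chi)}G_n(T,\overline\psi)$. As ${\mathcal D}(\chi)$ is stable under $\psi\mapsto\psi\rho$, the assertion follows from Lemma \ref{gauss} and \eqref{unfold}.
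\end{proof}

We turn to the prime $2$.

\begin{lemma}\label{vanish}
Let $\chi$ be primitive mod $2^e$. If $e\ge3$, or if $e=2$ and $m$ is even, then $\cH(T,\chi)=0$.
\end{lemma}

\begin{proof}
Put $u=1+2^{e-1}$. Then $\chi(u)=-1$ and $u^2\equiv1\bmod2^e$. It suffices to find $U_0\in SL_n(\Z/2^e\Z)$ with $U_0\tp U_0=u1_n$, for then $U\mapsto UU_0$ changes the sign of the sum.

If $e\ge3$, write $u=a^2+b^2$ in $\Z_2$. Let $U_1$ be the sum of $m$ blocks $\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$, and take $U_0=U_1(u^m\bot1_{n-1})$. If $e=2$, take $m/2$ blocks equal to the matrix of multiplication by an integral quaternion of norm $3=1^2+1^2+1^2$. Each block has determinant $9$.
\end{proof}

Now let $m$ be odd, and write $\cH(T)=\cH(T,\chi_{-4})$ for $T\in\cL_n(\Z_2)$. Clearly $\cH(uT)=\chi_{-4}(u)\cH(T)$ for $u\in\Z_2^*$. Let $\Omega=\{U\tp U\mid U\in SL_n(\Z/4\Z)\}$, and let $\theta$ be the characteristic function of $\Omega$ minus that of $-\Omega$.

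\begin{proposition}\label{four}
Let $m$ be odd.

{\rm(1)} $\cH(T)$ is a constant multiple of $\sum_{Z\bmod4}\theta(Z)\e_2(\tr(TZ)/4)$, and depends only on the class of $T$. Moreover $\theta(Z^{-1})=\theta(Z)$ for invertible $Z$.

{\rm(2)} $\cH(T)=0$ if $T\notin S_n(\Z_2)$ or $T\in2\cL_n(\Z_2)$.

{\rm(3)} $\cH(1_n)=-2^{6m^2-m}\Pi_m$.
\end{proposition}

\begin{proof}
Since $2\sqrt{-1}\chi_{-4}(x)=\e(x/4)-\e(-x/4)$, we have
\begin{equation}\label{Htheta}
\cH(T)=\frac{\#SL_n(\Z/4\Z)}{2\sqrt{-1}\,\#\Omega}\sum_{Z\bmod4}\theta(Z)\e_2(\tr(TZ)/4).
\end{equation}
The set $\Omega$ is the full $GL_n(\Z/4\Z)$-orbit of $1_n$, and $Z^{-1}=Z[Z^{-1}]$. This gives (1).

Put $\epsilon=(-1)^{(m-1)/2}$. We claim that for invertible $Z$
\begin{equation}\label{theta}
\theta(Z)=\epsilon\,2^{-m}\,{\rm Im}\sum_{v\in\{0,1\}^n}\e(Z[v]/4).
\end{equation}
If the diagonal of $Z$ is even, both sides vanish. Otherwise $Z$ is equivalent mod $4$ to some $1_{n-r}\bot(-1_r)$. The sum is then $2^m\sqrt{-1}^{\,m-r}$, so the right-hand side is $1,0,-1,0$ for $r\equiv0,1,2,3\bmod4$. Now $-1_4$ is equivalent to $1_4$, and $n\equiv2\bmod4$. Thus $Z\in\Omega$ if $r\equiv0$, and $Z\in-\Omega$ if $r\equiv2$. As the right-hand side is constant on orbits, the claim follows.

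We also see that $\Omega\sqcup-\Omega$ consists of the matrices of determinant $1$ that are not alternating mod $2$. Over $\F_2$ the invertible non-alternating symmetric matrices form one orbit, with stabilizer of order $2^{m^2}\Pi_m$ (cf. \cite{Mac}). Half of the $2^{n(n+1)/2}$ lifts of each of them have determinant $1$, because some diagonal cofactor is odd. Since $\#SL_n(\Z/4\Z)=2^{n^2-1}\#GL_n(\F_2)$, we obtain
\[\#SL_n(\Z/4\Z)/\#\Omega=2^{n(n-1)/2+m^2+1}\Pi_m.\]
For $B\in\cL_n(\Z_2)$ put $\sigma(B)=\sum(-1)^{\tr(BZ)}$, the sum being over the invertible $Z\in S_n(\F_2)$. Put $\sigma(B)=0$ for $B\notin\cL_n(\Z_2)$. Then \eqref{Htheta} and \eqref{theta} give
\begin{equation}\label{Hsigma}
\cH(T)=-\epsilon\,2^{5m^2-m-1}\Pi_m\sum_{v\in\{0,1\}^n}\Bigl\{\sigma\Bigl(\frac{T+v\tp v}2\Bigr)-\sigma\Bigl(\frac{T-v\tp v}2\Bigr)\Bigr\}.
\end{equation}
This vanishes unless $T\in S_n(\Z_2)$. If $T\in2\cL_n(\Z_2)$, every $\tr(T[U])$ is even. This proves (2).

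Let $\det2B$ be odd, and put $\xi=\xi_2(B)$. The symmetric matrices with columns in a $w$-dimensional subspace ${\mathcal W}$ of $\F_2^n$ are spanned by the $x\tp x$ with $x\in{\mathcal W}$. So the sum of $(-1)^{\tr(BZ)}$ over them is $2^{w(w+1)/2}$ if $B[x]$ vanishes mod $2$ on ${\mathcal W}$, and is $0$ otherwise. The number of such totally singular ${\mathcal W}$ is
\[\prod_{i=0}^{w-1}\frac{(2^{m-i}-\xi)(2^{m-i-1}+\xi)}{2^{i+1}-1}.\]
The M\"obius function of the lattice of subspaces takes the value $(-1)^w2^{\binom{n-w}2}$ at $({\mathcal W},\F_2^n)$. Writing $(a)_w=\prod_{i=0}^{w-1}(1-2^ia)$, we get
\[\sigma(B)=2^{\binom n2}\sum_{w\ge0}\frac{(\xi2^{-m})_w(-\xi2^{1-m})_w}{(2)_w}2^w=-\xi\,2^{m^2}.\]
The last step is the $q$-Vandermonde identity $\sum_w(a)_w(2^{-l})_w2^w/(2)_w=a^l$, with $l=m$ if $\xi=1$ and $l=m-1$ if $\xi=-1$.

For $T=1_n$ only $v={}^t(1,\dots,1)$ contributes to \eqref{Hsigma}. The matrices $B_\pm=(1_n\pm v\tp v)/2$ satisfy $(-1)^m\det2B_\pm=-1\mp n$, so $\xi_2(B_\pm)=\mp\epsilon$. This proves (3).
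\end{proof}

\section{An explicit formula for the local series at $2$}

In this section $m$ is odd and $p=2$. Put $V=S_n(\Q_2)$, $S=S_n(\Z_2)$ and $\cL=\cL_n(\Z_2)$. Let $V^\Box$ be the set of $T\in V$ whose determinant is a nonzero square. For indeterminates $X,y$ and $0\le a,i\le m-1$ put
\[X_a=2^{m-1-2a}X,\qquad x_a=X_a+X_a^{-1},\qquad A_i=\frac{\Pi_m\,(XX_i)^{2i+1-m}}{\prod_{a\ne i}(x_a-x_i)}.\]
With $\varphi(z)=(1-zy)(1-z^{-1}y)$, define
\begin{equation}\label{P}
P_m(X,y)=\sum_{i=0}^{m-1}A_i\,(1-\sqrt2\,x_iy+y^2)\prod_{a=0}^{i-1}\varphi(\sqrt2X_a)\prod_{a=i+1}^{m-1}\varphi(X_a/\sqrt2).
\end{equation}

\begin{theorem}\label{local}
$P_m(X,y)$ is a polynomial in $X+X^{-1}$ and $y$. With $t=2^{m+1/2}y$ we have
\[\int_{\cL\cap V^\Box}\cH(T)\varepsilon_2(T)\widetilde F_2(T,X)t^{\nu_2(\det T)/2}dT=\frac{2\cH(1_n)P_m(X,y)}{\prod_{i=1}^m(1-4^{-i}Xt)(1-4^{-i}X^{-1}t)}.\]
\end{theorem}

The proof needs some preparation. For a locally constant function $\Phi$ on $V$ with compact support, define the Laurent series
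\[\cZ(\Phi,u)=\int_{V^\Box}\Phi(T)\varepsilon_2(T)u^{\nu_2(\det T)/2}dT.\]
Put
\[\Delta(u)=\prod_{i=1}^m(1-4^{-i}u),\qquad\cZ^*(\Phi,u)=\Delta(u)\cZ(\Phi,u),\qquad u'=2^{n+1}/u,\]
and $\widehat\Phi(R)=\int_V\Phi(T)\e_2(-\tr(TR))dT$. The letter $c$ will denote nonzero constants whose values do not matter.

\begin{lemma}\label{zeta}
$\cZ^*(\Phi,u)$ is a Laurent polynomial, and $\cZ^*(\Phi,u)=c\,u^{-m}\cZ^*(\widehat\Phi,u')$ with $c$ independent of $\Phi$. If $\Phi$ vanishes on all matrices of corank $>l$, then $\cZ^*(\Phi,4^i)=0$ for $(l+1)/2<i\le m$.
\end{lemma}

\begin{proof}
We first prove the following for every degree $n\geq 0$ and $0\le l\le n$, by induction on $n$. If $\Phi$ vanishes in corank $>l$ and ${\mathcal O}$ is an open $GL_n(\Q_2)$-orbit, then
\begin{equation}\label{poles}
\prod_{i=1}^l(1-2^{-i-1}u)\int_{\mathcal O}\Phi(T)u^{\nu_2(\det T)/2}dT\in\C[u^{1/2},u^{-1/2}].
\end{equation}
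This is trivial for $n=0$. Let $l<n$. By a partition of unity and a change of basis, we may assume that $\Phi$ is supported near $T_0\bot O_{l'}$, with $T_0$ nondegenerate and $l'\le l$. Take the Schur complement of the upper left block as a coordinate. The integral becomes a finite combination of integrals of the same kind in degree $l'<n$, and the induction hypothesis applies. Let $l=n$, and put $U=2\bot1_{n-1}$. The function $\Phi(T)-\Phi(T[U^{-1}])$ vanishes at $0$, and its integral is $1-2^{-n-1}u$ times that of $\Phi$. So we are reduced to $l=n-1$. This proves \eqref{poles}.

Next we use the local functional equation of Sweet and Ikeda \cite[Theorem 2.2]{I2}. For a character $\omega$ of $\Q_2^\times$ with $\omega^2=1$, it states, in the sense of meromorphic continuation, that
\begin{multline*}
\int_V\Phi(T)\omega(\det T)\eta_T|\det T|^{s-m-1/2}dT\\
=c\,2^{ns}\prod_{i=1}^m\frac{1-2^{2s-2i}}{1-2^{2i-1-2s}}\int_V\widehat\Phi(T)\omega(\det T)w_T\eta_T|\det T|^{-s}dT.
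\end{multline*}
Here $c$ is independent of $\omega$, $\eta_T$ is the Clifford invariant, and $w_T$ is a quotient of Weil constants. Both $w_T$ and $\eta_T/\varepsilon_2(T)$ depend only on $\det T$ modulo squares. Summing over $\omega$ and putting $u=2^{n+1-2s}$, we obtain the stated equation.

By \eqref{poles}, a pole of $\cZ^*(\Phi,u)$ in $\C^\times$ must be an odd power of $2$. By the equation, $u'$ must then be an odd power of $2$ as well. This is impossible because $n+1$ is odd. The last assertion follows from \eqref{poles}, since $\cZ(\Phi,u)$ is regular at $u=4^i$ when $2i-1>l$.
\end{proof}

Put $Y=2^{-m-1/2}X$ and $b(T)=b_2(T,Y)$. We extend $b$ and $\cH$ by zero outside $\cL$. For $0\le j\le n$ put
\[\lambda_j=2^{j(n-j)/2}X^{j-m}.\]
For $r\ge0$ the decomposition below goes back to Kitaoka \cite{Ki2}. We need it for $r=-1$ too.

\begin{lemma}\label{eigen}
There are functions $b_0,\dots,b_n$ on $\cL$, each a $\C(X)$-linear combination of $b(T),b(2T),\dots,b(2^nT)$, such that
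\[b(2^rT)=\sum_{j=0}^n(X^m\lambda_j)^rb_j(T)\qquad(T\in\cL,\ r\ge-1).\]
Moreover $b_j(T)=0$ if ${\rm rank}\,T<j$.
\end{lemma}

\begin{proof}
Let $d(R)$ be the minimal number of generators of $(R\Z_2^n+\Z_2^n)/\Z_2^n$, so that $\ell(R)=\ell(2R)+d(R)$. Let $b^{[d]}(T)$ be the part of $b(T)$ coming from the $R$ with $d(R)=d$.

Fix $R'\in V/S$ with $d(R')=d'$. By the Jordan decomposition we may take $R'=R_1\bot O_{n-d'}$ with $R_1^{-1}\in2S_{d'}(\Z_2)$. The solutions of $2R=R'$ in $V/S$ are $R=(R'+Z)/2$ with $Z\in S/2S$. Eliminating the off-diagonal blocks shows that $d(R)$ is $d'$ plus the rank mod $2$ of the lower right block of $Z$ of degree $n-d'$. Hence the number $n_{d,d'}$ of solutions with $d(R)=d$ depends only on $d$ and $d'$. It is $0$ for $d<d'$, and $2^{d(2n+1-d)/2}$ for $d=d'$. Therefore
\[b^{[d]}(2T)=Y^d\sum_{d'\le d}n_{d,d'}b^{[d']}(T)\qquad(T\in\cL).\]
This triangular system has the distinct eigenvalues $2^{j(2n+1-j)/2}Y^j=X^m\lambda_j$. Also, for $T\in\cL$,
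\[\sum_dY^{-d}b^{[d]}(T)=\sum_{R\in V/2S}\e_2(\tr(TR)/2)Y^{\ell(R)}=2^{n(n+1)/2}b(T/2).\]
The decomposition follows for all $r\ge-1$. The equations with $0\le r\le n$ can be solved for the $b_j$.

This argument is valid in any degree. Let $T=T_1\bot O_{n-l}$ with $T_1$ of degree $l$. By \cite[Theorem 1]{Ki1}, $b_2(T,Y)$ is $b_2(T_1,2^{n-l}Y)$ times a factor independent of $T_1$. So $b(2^rT)$, for $r\ge0$, involves only the eigenvalues $2^{j(2l+1-j)/2}(2^{n-l}Y)^j=X^m\lambda_j$ with $j\le l$.
\end{proof}

We apply $\cZ$ coefficientwise to Laurent series in $X$. For $r\ge-1$ put
\[\Phi_r(T)=\cH(T)b(2^rT),\qquad\mu=X^{m-1}(1-Y)\prod_{i=1}^m(1-4^iY^2),\]
\[Q_r(X,y)=\mu^{-1}X^{-mr}\Delta(X^2u)\cZ^*(\Phi_r,u),\qquad u=2^{m+1/2}y/X.\]
By Proposition \ref{four} (2), $Q_{-1}=0$. For $T\in S\cap V^\Box$ and $r\ge0$ we have $\xi_2(T)=0$ and ${\mathfrak f}_2(2^rT)=mr+m-1+\nu_2(\det T)/2$. So \eqref{siegel} gives
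\begin{equation}\label{Qr}
Q_r=\Delta(Xt)\Delta(X^{-1}t)\int_{S\cap V^\Box}\cH(T)\varepsilon_2(T)\widetilde F_2(2^rT,X)t^{\nu_2(\det T)/2}dT.
\end{equation}
In particular $Q_r\in\C[X+X^{-1}][[y]]$.

\begin{proposition}\label{recip}
$Q_r$ is a polynomial in $y$ of degree at most $n$, and
\[y^nQ_r(X,y^{-1})=Q_r(X,y).\]
\end{proposition}

\begin{proof}
Put $q=2^{r+2}$, and regard $\theta$ as a function on $S$. Up to constants, $\cH(T)$ and $b(2^rT)$ are the integrals of $\theta(R)$ and of $Y^{\ell(R/q)}$ against $\e_2(\tr(TR)/4)$. Hence $\widehat\Phi_r(R)=c\,g(4R)$, where
\[g(R)=\int_S\theta(Z)Y^{\ell((R-Z)/q)}dZ.\]
Each coefficient of this power series is locally constant with compact support. Since $\cZ(g(4\,\cdot),u')=c\,u^{n}\cZ(g,u')$, Lemma \ref{zeta} gives
\begin{equation}\label{dual}
\cZ^*(\Phi_r,u)=c\,u^m\Delta(u')\cZ(g,u').
\end{equation}
We read this as an identity of two-sided formal series in $u$, or in $y$, over $\C((X))$.

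Let $R\in V$ be invertible and $Z\in S$ unimodular. Put $\Lambda=\Z_2^n$. Then
\[R\bigl(q^{-1}(R^{-1}-Z^{-1})\Lambda+\Lambda\bigr)=q^{-1}(R-Z)\Lambda+R\Lambda=q^{-1}(R-Z)\Lambda+\Lambda.\]
Comparing volumes, we get $\ell((R^{-1}-Z^{-1})/q)=\ell((R-Z)/q)+\nu_2(\det R)$. As $\theta(Z^{-1})=\theta(Z)$, it follows that $g(R^{-1})=Y^{\nu_2(\det R)}g(R)$.

Write $\cZ(g,u')=\sum_{a\in\Z}z_a(u')^a$. The substitution $R\mapsto R^{-1}$ preserves $\varepsilon_2$ and has Jacobian $|\det R|^{-n-1}$. So
\[z_{-a}=(2^{n+1}Y)^{2a}z_a=(2^{m+1/2}X)^{2a}z_a.\]
Since $u'=2^{m+1/2}X/y$, this says that $\cZ(g,u')$ is invariant under $y\mapsto y^{-1}$. The same substitution interchanges $u'$ and $X^2u$. By \eqref{dual}, $y^{-m}Q_r$ is therefore invariant. As $Q_r$ contains no negative power of $y$, it contains no power above $y^n$.
\end{proof}

Next we prepare the computation of the constant term of $Q_r$. Put
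\[\langle\alpha,\beta\rangle_r=(\alpha^{r+1}-\beta^{r+1})/(\alpha-\beta).\]

\begin{lemma}\label{unit}
For $r\ge0$ we have
\[\widetilde F_2(2^r1_n,X)=\sum_{i=0}^{m-1}A_i\,\frac{X_i^{-1}\langle\lambda_{2i},\lambda_{2i+1}\rangle_r-X_i\langle\lambda_{2i+1},\lambda_{2i+2}\rangle_r}{X_i^{-1}-X_i}.\]
\end{lemma}

\begin{proof}
Let $(a_1,\dots,a_n)$ be the Gross-Keating invariant of $2^r1_n$. Then $a_1=r$, and the basis $e_1,e_2-e_1,\dots,e_n-e_1$ shows that $a_2\ge r+1$. By \cite[Theorem 0.1]{I-K1}, $\sum a_j=2{\mathfrak f}_2(2^r1_n)+1=n(r+1)-1$. So the invariant is $(r,r+1,\dots,r+1)$.

All its partial sums of even length are odd. Hence the signs of even index in an associated naive EGK datum are $0$. The formula of Ikeda and Katsurada \cite[Theorem 1.1 and Section 4]{I-K2} then says that $\widetilde F_2(2^r1_n,X)=\cF_n(X)$, where $\cF_1(X)=\sum_{a=0}^rX^{a-r/2}$ and
\begin{align*}
\cF_j(X)&=2^{{\mathfrak e}_{j-1}/4}\,\frac{X^{-r/2-1}\cF_{j-1}(\sqrt2X)-X^{r/2+1}\cF_{j-1}(\sqrt2/X)}{X^{-1}-X}&&(j\text{ even}),\\
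\cF_j(X)&=2^{{\mathfrak e}_{j-1}/4}\bigl\{X^{-r/2-1}\cF_{j-1}(\sqrt2X)\pm X^{r/2+1}\cF_{j-1}(\sqrt2/X)\bigr\}&&(j\text{ odd}).
\end{align*}
Here ${\mathfrak e}_j=j(r+1)-1$ for odd $j$, and ${\mathfrak e}_j=j(r+1)-2$ for even $j$. In particular
\[\cF_2(X)=\frac{X^{-1}\langle X^{-1},\sqrt2\rangle_r-X\langle\sqrt2,X\rangle_r}{X^{-1}-X}.\]
Since $\cF_{2l}(X^{-1})=\cF_{2l}(X)$, the terms with the sign $\pm$ cancel when two steps are composed. We obtain
\[\cF_{2l+2}(X)=2^{l(r+1)-1}\,\frac{X^{-r-2}\cF_{2l}(2X)-X^{r+2}\cF_{2l}(X/2)}{X^{-1}-X}.\]

For large real $X$ put $\phi_l(X)=2^{-(r+2)(\log_2X)^2/2}\cF_{2l}(X)$. The recursion becomes
\[\phi_{l+1}(X)=2^{l(r+1)+r/2}\,\frac{\phi_l(2X)-\phi_l(X/2)}{X^{-1}-X}.\]
The values of $z+z^{-1}$ at $z=2^{-l}X$ and $z=2^lX$ differ by $(2^l-2^{-l})(X^{-1}-X)$. So, up to constants, this is Newton's recursion for divided differences, and induction gives
\[\phi_m(X)=2^{r(m^2-1)/2}\,\Pi_m\sum_{i=0}^{m-1}\frac{\phi_1(X_i)}{\prod_{a\ne i}(x_a-x_i)}.\]
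That is, $\cF_n(X)=\sum_iA_i(\lambda_{2i+1}/\sqrt2)^r\cF_2(X_i)$. Finally
\[(\lambda_{2i},\lambda_{2i+1},\lambda_{2i+2})=(\lambda_{2i+1}/\sqrt2)\cdot(X_i^{-1},\sqrt2,X_i),\]
and the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{local}}]
Put $K=\C(X)$. By Lemma \ref{eigen},
\[Q_r=\sum_{j=0}^n\lambda_j^rQ^{(j)}\quad(r\ge-1),\qquad Q^{(j)}=\mu^{-1}\Delta(X^2u)\cZ^*(\cH b_j,u).\]
Each $Q^{(j)}$ is a $K$-linear combination of $Q_0,\dots,Q_n$. So it is a polynomial in $y$ over $K$ with the symmetry of Proposition \ref{recip}. The substitution $X\mapsto X^{-1}$ fixes every $Q_r$ and interchanges $\lambda_j$ and $\lambda_{n-j}$. Hence it interchanges $Q^{(j)}$ and $Q^{(n-j)}$.

The function $\cH b_j$ vanishes in corank $>n-j$. By Lemma \ref{zeta}, the element $\cZ^*(\cH b_j,u)$ of $\C[u]((X))$ vanishes at $u=4^{m-a}$ for $0\le a<\lfloor j/2\rfloor$. Thus $Q^{(j)}$ vanishes at $y=\sqrt2X_a$ for these $a$. Apply this to $Q^{(n-j)}$ and replace $X$ by $X^{-1}$. We find that $Q^{(j)}$ also vanishes at $y=\sqrt2/X_a$ for $\lceil j/2\rceil\le a<m$. By the symmetry it vanishes at the reciprocals of these points too, and all the points so obtained are distinct. Hence $Q^{(j)}$ is divisible by
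\[\prod_{0\le a<\lfloor j/2\rfloor}\varphi(\sqrt2X_a)\prod_{\lceil j/2\rceil\le a<m}\varphi(X_a/\sqrt2).\]
For even $j$ the quotient lies in $K$. For $j=2i+1$ it lies in $K(1+y^2)+Ky$, which is spanned by $\varphi(X_i/\sqrt2)$ and $\varphi(\sqrt2X_i)$. So, if we put
\[B_i=\prod_{0\le a<i}\varphi(\sqrt2X_a)\prod_{i\le a<m}\varphi(X_a/\sqrt2)\qquad(0\le i\le m),\]
then
\begin{equation}\label{shape}
Q^{(2i)}\in KB_i,\qquad Q^{(2i+1)}\in KB_i+KB_{i+1},\qquad\sum_{j=0}^n\lambda_j^{-1}Q^{(j)}=0.
\end{equation}
The last relation is $Q_{-1}=0$.

A family satisfying \eqref{shape} is determined by its values at $y=0$. Indeed, suppose that these values vanish. Since $B_i=1$ at $y=0$, we get $Q^{(2i)}=0$ and $Q^{(2i+1)}=\alpha_i(B_i-B_{i+1})$ with $\alpha_i\in K$. The $B_i$ are linearly independent, as one sees by evaluating successively at $y=\sqrt2X_0,\sqrt2X_1,\dots$. So the last relation forces all $\alpha_i=0$.

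An even unimodular matrix has determinant $(-1)^m=-1$ mod $4$. So the unimodular matrices in $V^\Box$ are odd, and are classified by their Hasse invariant. They form the two classes of $1_n$ and $-1_n$. Both classes have volume $1$, and $\cH\varepsilon_2=\cH(1_n)$ on both. Thus \eqref{Qr} gives $Q_r(X,0)=2\cH(1_n)\widetilde F_2(2^r1_n,X)$.

Now consider
\[2\cH(1_n)\sum_{i=0}^{m-1}A_i\,\frac{X_i^{-1}\langle\lambda_{2i},\lambda_{2i+1}\rangle_rB_i-X_i\langle\lambda_{2i+1},\lambda_{2i+2}\rangle_rB_{i+1}}{X_i^{-1}-X_i}.\]
It vanishes for $r=-1$, and its coefficients of $\lambda_j^r$ satisfy \eqref{shape}. By Lemma \ref{unit} it agrees with $Q_r$ at $y=0$ for all $r\ge0$. Hence it equals $Q_r$. Take $r=0$ and use
\[\frac{X_i^{-1}\varphi(X_i/\sqrt2)-X_i\varphi(\sqrt2X_i)}{X_i^{-1}-X_i}=1-\sqrt2\,x_iy+y^2.\]
We obtain $Q_0=2\cH(1_n)P_m$. Since $\cH(1_n)\ne0$, both assertions follow from \eqref{Qr}.
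\end{proof}

\section{The twist of the first kind of the D-I-I lift}

We can now prove the main result. Recall that ${\mathcal D}(\chi_1)$ and $C(\chi_1)$ were defined before Theorem \ref{odd}, and $P_m$ in \eqref{P}.

\begin{theorem}\label{main}
Let $n=2m\ge2$, and let $h$ and $f$ be as in Section 3. Let $\chi$ be any primitive Dirichlet character. Write its conductor as $2^eM$ with $M$ odd, so that $e\neq1$, and let $\chi_1$ be the component of $\chi$ mod $M$.

{\rm(1)} If ${\mathcal D}(\chi_1)$ is empty, or $e\ge3$, or $e=2$ and $m$ is even, then $L(s,I_n(h),\chi)=0$.

{\rm(2)} If $e=0$, then
\begin{align*}
L(s,I_n(h),\chi)=2^{ns}C(\chi)\sum_{\psi\in{\mathcal D}(\chi)}\tau(\overline\psi^2)^m\Bigl\{&c_nR(s,\psi)\prod_{j=1}^{m-1}L(2s-2j,f,\psi^2)\\
&+d_nc_h(1)\prod_{j=1}^{m}L(2s-2j+1,f,\psi^2)\Bigr\}.
\end{align*}

{\rm(3)} If $e=2$ and $m$ is odd, then
\begin{multline*}
L(s,I_n(h),\chi)=-2^{6m^2-m+(m-1)(\kappa-1/2)}\,\Pi_m\,{\mathfrak m}(1_n)\,\chi_1(2)C(\chi_1)\,c_h(4)\\
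\times\sum_{\psi\in{\mathcal D}(\chi_1)}\tau(\overline\psi^2)^mP_m(\beta_2,\psi(4)2^{k-2s})\prod_{j=1}^{m}L(2s-2j+1,f,\psi^2).
\end{multline*}
\end{theorem}

\begin{proof}
Assertions (1) and (2) follow from \eqref{unfold}, Theorem \ref{odd}, Lemma \ref{vanish} and Proposition \ref{second}.

In case (3), \eqref{unfold} and Theorem \ref{odd} give $L(s,I_n(h),\chi)=C(\chi_1)\sum_\psi\tau(\overline\psi^2)^mL_\psi(s)$, where
\[L_\psi(s)=\sum_{T\in\cL_n(\Z)_{>0}/SL_n(\Z)}\frac{\cH(T)\psi(\det2T)c_{I_n(h)}(T)}{e(T)(\det T)^s}.\]
The numerator depends only on the genus of $T$, and we sum over genera as in \cite{Ib-K}. The positive definite genera of determinant $\delta$ correspond to the families $(T_p)_p$ of classes in $\cL_n(\Z_p)$ with $\det T_p\in\delta(\Z_p^*)^2$ and $\prod_p\varepsilon_p(T_p)=1$. For $l=0,1$ put
\[\Sigma_p^{(l)}(\delta)=\sum_{\det T_p\in\delta(\Z_p^*)^2}v_p(T_p)\varepsilon_p(T_p)^l\widetilde F_p(T_p,\beta_p),\]
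with the additional factor $\cH(T_2)$ in each term when $p=2$. Write $-2^n\delta={\mathfrak d}{\mathfrak f}^2$ as in Section 3. By \eqref{mass}, the coefficient of $\delta^{-s}$ in $L_\psi(s)$ is
\[\tfrac12{\mathfrak m}(1_n)\psi(2^n\delta)c_h(|{\mathfrak d}|){\mathfrak f}^{\kappa-1/2}\delta^{m+1/2}\Bigl\{\prod_p\Sigma_p^{(0)}(\delta)+\prod_p\Sigma_p^{(1)}(\delta)\Bigr\}.\]

Multiplication by a unit $u\in\Z_p^*$ permutes the classes $T_p$ and preserves $v_p$ and $\widetilde F_p$. It acts on $\varepsilon_p$ by \eqref{scale}, and on $\cH$ by $\chi_{-4}(u)$. We use this three times.
\begin{itemize}
\item Taking $p=2$ and $u=-1$, we get $\Sigma_2^{(0)}(\delta)=0$.
\item If $p$ and $\nu_p(\delta)$ are odd, a nonsquare $u$ gives $\Sigma_p^{(1)}(\delta)=0$.
\item If $\delta$ is twice a square, $u=3$ gives $\Sigma_2^{(1)}(\delta)=0$, because $(3,-2)_2=1$.
\end{itemize}
So only squares $\delta$ contribute. By Proposition \ref{four} (2) we may take $\delta=a^2$ with $a$ a positive integer. Then ${\mathfrak d}=-4$ and ${\mathfrak f}=2^{m-1}a$. With $t_p=\psi(p)^2p^{k+m+1/2-2s}$ we obtain
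\[L_\psi(s)=\tfrac12{\mathfrak m}(1_n)\psi(2^n)c_h(4)2^{(m-1)(\kappa-1/2)}\prod_p\sum_{a\ge0}\Sigma_p^{(1)}(p^{2a})t_p^a.\]
The Euler factors are given by Proposition \ref{oddlocal} and Theorem \ref{local}, with $y=\psi(4)2^{k-2s}$. Since
\[p^{-2i}t_p=\psi(p)^2p^{\kappa-1/2}p^{-(2s-2j+1)}\qquad(j=m+1-i),\]
their product is $2\cH(1_n)P_m(\beta_2,y)\prod_{j=1}^mL(2s-2j+1,f,\psi^2)$. Finally $\psi(2^n)=\chi_1(2)$, and $\cH(1_n)$ is given by Proposition \ref{four} (3).
\end{proof}

\begin{remark}
For $n=2$ and $\chi=\chi_{-4}$ the formula reads
\[L(s,I_2(h),\chi_{-4})=-8c_h(4)\bigl(1-c_f(2)2^{2-2s}+2^{2k-4s}\bigr)L(2s-1,f).\]
\end{remark}

\begin{corollary}
Let $n\equiv2\bmod4$. Then $L(s,I_n(h),\chi_{-4})$ vanishes identically if and only if $L(\kappa,f,\chi_{-4})=0$.
\end{corollary}

\begin{proof}
At $y=\sqrt2X_0$ only the term $i=0$ of \eqref{P} survives, and its quadratic factor is $-1$. For $a\ge1$ we then have
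\[\frac{\varphi(X_a/\sqrt2)}{x_a-x_0}=\frac{(1-2\cdot4^a)X_0X_a}{X_0-X_a}.\]
So $P_m(X,\sqrt2X_0)$ is a nonzero monomial in $X$, and $P_m(\beta_2,y)$ is not the zero polynomial. Hence the series vanishes if and only if $c_h(4)=0$. By Kohnen and Zagier \cite{K-Z}, $|c_h(4)|^2$ is a nonzero multiple of $L(\kappa,f,\chi_{-4})$.
\end{proof}

\section{Applications}

In \cite[Theorem 7.3]{Ka1} a functional equation is given, for $n\equiv2\bmod4$ and square free conductor, for a sum of several $R(s,\psi)$ weighted by Hecke $L$-functions. Lemma \ref{gauss} gives one for each $R(s,\psi)$ separately.

\begin{theorem}\label{fe}
Let $n=2m\ge2$. Let $M$ be odd, and let $\psi$ be a character mod $M$ with $\psi^2$ primitive. Then
\[{\mathcal R}(s,\psi)=(M/\pi)^{2s}\,\Gamma(s)\Gamma(s-m+\tfrac12)\,\tau(\overline\psi^2)R(s,\psi)\]
is meromorphic on $\C$, and ${\mathcal R}(k-s,\overline\psi)={\mathcal R}(s,\psi)$.
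\end{theorem}

\begin{proof}
Let $F=I_n(h)$, and put
\[F_\psi(W)=\sum_{Z\in S_n(\Z/M\Z)}(\overline\psi\rho)(\det Z)F(W+Z/M).\]
Its $T$-th Fourier coefficient is $G_n(T,\overline\psi\rho)c_F(T)$. If $Z,Z'\in S_n(\Z)$ and $ZZ'\equiv-1_n\bmod M$, then
\[\begin{pmatrix}Z&-(1_n+ZZ')/M\\M1_n&-Z'\end{pmatrix}\in Sp_n(\Z)\]
sends $W+Z'/M$ to $Z/M-(M^2W)^{-1}$. Hence $F_\psi(-(M^2W)^{-1})=\det(MW)^kF_{\overline\psi}(W)$. By Lemma \ref{gauss} and the usual Mellin transform (cf. \cite[\S15]{Maa}), the function
\[(M/2\pi)^{ns}\prod_{i=0}^{n-1}\Gamma(s-i/2)\cdot\tau(\overline\psi^2)^mL^*(s,F,\psi)\]
is entire and invariant under $(s,\psi)\mapsto(k-s,\overline\psi)$.

Put $\Lambda(w,\psi)=(M/2\pi)^w\Gamma(w)\tau(\overline\psi^2)L(w,f,\psi^2)$, so that $\Lambda(2\kappa-w,\overline\psi)=(-1)^\kappa\Lambda(w,\psi)$. By Proposition \ref{second} and the duplication formula, the function above equals
\[c'\,{\mathcal R}(s,\psi)\prod_{j=1}^{m-1}\Lambda(2s-2j,\psi)+c''c_h(1)\prod_{j=1}^m\Lambda(2s-2j+1,\psi),\]
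where $c'\ne0$ and $c''$ depend only on $n$ and $M$. We have $\kappa\equiv m\bmod2$. So the first product is invariant. The second term is invariant too, since it vanishes for odd $m$. The assertion follows.
\end{proof}

Normalize $h$ to have algebraic Fourier coefficients. By Shimura \cite{Sh1} there are periods $u_\pm$ of $f$ such that, for every even primitive character $\omega$,
\begin{equation}\label{sh1}
L(w,f,\omega)\in\overline\Q\,\pi^wu_\pm\qquad(w\in\Z,\ 1\le w\le2\kappa-1,\ (-1)^w=\pm1).
\end{equation}
Let $m\ge2$, and let $\psi$ be primitive of odd conductor. By Shimura \cite{Sh2}, in the form given in \cite[Proposition 3.2]{Ka1}, we also have
\begin{equation}\label{sh2}
(1-\psi(4)2^{k-1-2s})R(s,\psi)\in\overline\Q\,\pi^{2s-m}u_-\qquad(s\in\tfrac12+\Z,\ m<s<\kappa).
\end{equation}

\begin{theorem}
Let $\chi$ be a primitive character.

{\rm(1)} If $n\ge4$, $s\in\frac12+\Z$ and $m<s<k-m$, then
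\[\pi^{m^2-ns}L(s,I_n(h),\chi)\in\overline\Q u_+^m+\overline\Q u_-^m.\]

{\rm(2)} If the conductor of $\chi$ is even, $s\in\Z$ and $m\le s\le k-m$, then
\[\pi^{m^2-ns}L(s,I_n(h),\chi)\in\overline\Q u_-^m.\]
\end{theorem}

\begin{proof}
The first factor in \eqref{sh2} is algebraic, and it is nonzero unless $s=(k-1)/2$. For $\psi\in{\mathcal D}(\chi_1)$, Theorem \ref{fe} relates that point to $(k+1)/2$. So $R(s,\psi)\in\overline\Q\pi^{2s-m}u_-$ throughout the range of \eqref{sh2}. The values of $P_m$ in Theorem \ref{main} are algebraic when $2s\in\Z$. Both assertions now follow from Theorem \ref{main} and \eqref{sh1}.
\end{proof}

\begin{remark}
The result \cite[Theorem 7.1]{Ka1} on Rankin-Selberg series at integers rests on the explicit formula and on a finiteness statement quoted from \cite{C-K}. Theorem \ref{main} (2) supplies the first ingredient for all odd conductors. We have neither used nor verified the second, and we make no assertion about $R(s,\psi)$ at integers.
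\end{remark}

\end{document}
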